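\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sing}{\mathfrak{S}_n}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}

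\numberwithin{equation}{section}

\begin{document}

\title[A local form of Elliott's conjecture]{A local form of Elliott's Erd\H{o}s--Kac-type conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodetsky and Grimmelt proved Elliott's conjecture that $\omega(n-p)$ is asymptotically Gaussian when the primes $p<n$ are weighted by $2^{\omega(n-p)}$. We prove an asymptotic formula for the number of primes $p<n$ with $\omega(n-p)=k$, valid for all $n$ as soon as $k\to\infty$ with $k=O(\log\log n)$. It gives a local limit theorem and the exact order of the error in Elliott's conjecture. We also prove that the large prime factors of $n-p$ follow the expected Poisson--Dirichlet law. The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}
\maketitle

\section{Introduction and motivation}
Write $\omega(m)$ for the number of distinct prime factors of $m$. Let $X_n$ be the random integer which equals $n-p$, where $p<n$ is a prime, with probability proportional to $2^{\omega(n-p)}$. The normalising factor is known from the work of Elliott and Halberstam \cite{EH}:
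\begin{equation}\label{eq:EH}
\sum_{p<n}2^{\omega(n-p)}=\phi(n)+O\Big(\frac{n(\log\log n)^2}{\log n}\Big).
\end{equation}
Let $\Phi$ be the standard normal distribution function. Elliott conjectured, and Gorodetsky and Grimmelt \cite[Thm.~1.1]{GG} proved, that
\[
E_n:=\sup_{\lambda\in\RR}\Big|\PP\big(\omega(X_n)\le 2\log\log n+\lambda(2\log\log n)^{1/2}\big)-\Phi(\lambda)\Big|
\]
tends to $0$. Their theorem has no rate, and it says nothing about the individual values of $\omega(X_n)$, or even its parity. In this paper we find the probabilities of these values.

Throughout, $n$ is large in terms of all fixed parameters, $p$ and $q$ denote primes, and
\[
L=\log n,\qquad \xi=\log\big(L\phi(n)/n\big)=\log\log n+O(\log\log\log n).
\]
Put $\nu=1$ if $n$ is even and $\nu=2$ if $n$ is odd, and let
\[
\Hn(z)=\frac{1}{z^{\nu}\Gamma(z)}\prod_{p\nmid n}\Big(1+\frac{z-1}{p-1}\Big)\Big(1-\frac1p\Big)^{z-1}.
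\]
This function is entire. Uniformly in $n$, it is bounded on compact sets and is $\asymp_A1$ on $[0,A]$.

\begin{theorem}\label{thm:local}
Fix $A\ge1$ and $0<\varepsilon<1$. Uniformly for $\nu\le k\le A\log\log n$,
\[
\#\{p<n:\omega(n-p)=k\}=\frac{n^2}{\phi(n)L^2}\,\frac{\xi^{k-\nu}}{(k-\nu)!}\bigg(\Hn\Big(\frac{k-\nu}{\xi}\Big)+O_{A,\varepsilon}\Big(\frac{k}{\xi^2}+\frac1{(2-\varepsilon)^{k}}\Big)\bigg).
\]
\end{theorem}

Since $\Hn(2)=2^{-\nu}$, Theorem~\ref{thm:local} and \eqref{eq:EH} give the local limit theorem
\begin{equation}\label{eq:llt}
\PP(\omega(X_n)=k)=e^{-2\xi}\frac{(2\xi)^k}{k!}\bigg(1+O\Big(\frac{|k-2\xi|+1}{\xi}\Big)\bigg),\qquad \xi\le k\le3\xi.
\end{equation}

\begin{cor}\label{cor:rate}
The total variation distance between $\omega(X_n)$ and a Poisson variable of mean $2\xi$ is $O(\xi^{-1/2})$. Moreover,
\[
E_n\asymp\frac{1+\log(n/\phi(n))}{(\log\log n)^{1/2}}.
\]
\end{cor}

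The same method compares $n-p$ with a multiplicative model for a large class of statistics. Let
\[
\Sing(u)=\mathbf 1_{(u,n)=1}\prod_{p\mid un}\frac{p}{p-1}\prod_{p\nmid un}\Big(1-\frac1{(p-1)^2}\Big),\qquad w=\exp\big((\log L)^2\big).
\]
Call an arithmetic function $F$ \emph{stable} if $F(pm)=F(qm)$ whenever $p,q\in(w,e^{\sqrt L}]$ do not divide $m$. Such a function need not be multiplicative, and it may depend on $n$.

\begin{theorem}\label{thm:comp}
Fix $A\ge1$ and $\varepsilon>0$. If $0\le\theta\le A$, and $F$ is stable with $|F(u)|\le\theta^{\omega(u)}$ for $u<n$, then
\[
\sum_{p<n}F(n-p)\log p=\sum_{u<n}F(u)\Sing(u)+O_{A,\varepsilon}\big(nL^{\theta/2-1+\varepsilon}\big).
\]
\end{theorem}

The model is easy to evaluate. We check in \S\ref{sec:model} that, for complex $|z|\le A$ and $2\le x\le n$,
\begin{equation}\label{eq:model}
\sum_{u\le x}z^{\omega(u)}\Sing(u)=z^{\nu}\Hn(z)\,x\Big(\frac{\phi(n)}n\log x\Big)^{z-1}+O_A\big(x(\log x)^{\Re z-2}(\log L)^{O_A(1)}\big).
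\end{equation}
Hence
\[
\sum_{p<n}z^{\omega(n-p)}\log p=n\,z^\nu\Hn(z)e^{(z-1)\xi}+O_{A,\varepsilon}\big(nL^{\Re z-2+\varepsilon}+nL^{|z|/2-1+\varepsilon}\big).
\]
On the whole circle $|z|=2$ this is as precise as \eqref{eq:EH}, up to a factor $L^\varepsilon$.

Theorem~\ref{thm:comp} also describes the large prime factors. For $m>1$ let $V(m)=(\log p_i/\log m)_{i\ge1}$, where $p_1\ge p_2\ge\cdots$ are the prime factors of $m$ with multiplicity, and the sequence is continued by zeros. It is shown in \cite{GG} that if $V(X_n)$ has a Poisson--Dirichlet limit, then the parameter is $2$. We prove that the limit exists.

\begin{cor}\label{cor:PD}
Fix $\theta>0$, and let $X_{n,\theta}$ equal $n-p$ with probability proportional to $\theta^{\omega(n-p)}$. Then $V(X_{n,\theta})$ converges in distribution to $\mathrm{PD}(\theta)$. In particular $V(X_n)$ converges to $\mathrm{PD}(2)$.
\end{cor}

Both theorems come from one estimate. Let $K\ge1$ and $0<\eta<1/4$. By a \emph{$(K,\eta)$-family} we mean a set $\cA=\{pb:p\in\cP,\ b\in\cB\}$ such that, for some $P,B\ge1$ with
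\[
(2B)^{250}\le P\le\exp(L^{1/2-\eta}),
\]
the following holds. The set $\cP$ consists of all primes $p\nmid n$ in a subinterval of $(P,2P]$. The elements of $\cB$ lie in $(B,2B]$, are coprime to $n$, and are products of $K$ distinct primes greater than $w$. Below, $\Lambda$ is the von Mangoldt function and $\tau$ is the divisor function.

\begin{proposition}\label{prop:main}
Fix $A\ge1$ and $0<\eta<1/4$. There is $K=K(A,\eta)$ such that, for every $(K,\eta)$-family $\cA$,
\[
\sum_{\substack{h\ge1\\(h,n)=1}}\tau(h)^A\bigg|\sum_{\substack{a\in\cA\\ ah<n}}\big(\Lambda(n-ah)-\Sing(ah)\big)\bigg|\ll_{A,\eta}nL^{-A}.
\]
\end{proposition}

The only recent result that we use without proof is the following theorem, from a 2026 preprint of OpenAI \cite{QRH}; see also \cite{Liu}. All the results above on $n-p$ depend on it.

\begin{thmA}
No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\end{thmA}

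The closest earlier work concerns $p+h$ with $h$ fixed. Gar\c{c}onnet \cite{Gar} proved a quantitative form of the weighted Erd\H{o}s--Kac law for the shift $-1$. OpenAI \cite{OPD} proved the $\mathrm{PD}(1)$ law for $p-1$ by a new determinant method. L\"u, Wang and Wu \cite{LWW} combined that method with Vaughan's identity to obtain cancellation in $\sum_{p\le x}\mu(p+2)$. They remarked, without proof, that a zero-free half-plane should allow shifts of size $x$. Hughes \cite{Hughes} proved fixed-shift analogues of Proposition~\ref{prop:main} and, for multiplicative $F$, of Theorem~\ref{thm:comp}. He deduced a Sathe--Selberg formula for $\Omega(p+2)=k$ when $k/\log\log x$ lies in a compact subset of $(0,3)$.

We borrow several ideas from these papers. The passage to a determinant equation, its dilation by auxiliary primes, the Diophantine conditions on the vertices and the use of a high trace are due to \cite{OPD}, which builds on Helfgott and Radziwi\l\l{} \cite{HR}. The decomposition in \S\ref{sec:typical} and the treatment of the Type~I sums are as in \cite{Hughes}. Our argument has two further ingredients. For the shift $n$, the determinant equation splits over the lattices of index $n$ in $\ZZ^2$, each of which carries a small matrix. And as one prime factor of each $a\in\cA$ is much larger than the others, the norm of this matrix can be estimated by the matrix Chernoff inequality.

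Theorem~\ref{thm:local} is not an asymptotic formula for bounded $k$, and we do not obtain one. For even $n$ and $k=1$ its main term is the Hardy--Littlewood prediction for Goldbach's problem. Remark~\ref{rem:limit} explains where the method stops.

We prove the corollaries in \S\ref{sec:cor}, and in \S\ref{sec:reduc} we reduce the two theorems to Proposition~\ref{prop:main}. In \S\ref{sec:main} that proposition is deduced from a Type~II estimate. This is proved in \S\ref{sec:II}, apart from a bound for a random matrix which is the subject of \S\ref{sec:matrix}.

\section{Proof of Corollaries~\ref{cor:rate} and~\ref{cor:PD}}\label{sec:cor}
\subsection{Proof of Corollary~\ref{cor:rate}}
A Poisson variable of mean $2\xi$ has variance $2\xi$. So by \eqref{eq:llt} the two laws differ by $O(\xi^{-1/2})$ in $\ell^1$ on $[\xi,3\xi]$. The Poisson law has mass $O(1/\xi)$ outside this range, and therefore the law of $\omega(X_n)$ has mass $O(\xi^{-1/2})$ there. This proves the first claim.

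Put $s=\log(n/\phi(n))=\log L-\xi\ll\log\xi$. The first claim and the Berry--Esseen theorem for the Poisson law give, uniformly in $\lambda$,
\[
\PP\big(\omega(X_n)\le2\log L+\lambda\sqrt{2\log L}\big)=\Phi\big(\lambda\sqrt{1+s/\xi}+s\sqrt{2/\xi}\big)+O(\xi^{-1/2}).
\]
Thus $E_n\ll(1+s)\xi^{-1/2}$. Taking $\lambda=0$ gives the matching lower bound once $s$ exceeds a large constant. Finally $E_n\gg\xi^{-1/2}$ for all $s$, because \eqref{eq:llt} exhibits an atom of this size at $k=\lfloor2\xi\rfloor$.

\subsection{Proof of Corollary~\ref{cor:PD}}
Write $X=X_{n,\theta}$ and $g(u)=\theta^{\omega(u)}\Sing(u)$. By \eqref{eq:model} we have $\sum_{u<n}g(u)=nL^{\theta-1+o(1)}$ and, for fixed $\delta>0$,
\begin{equation}\label{eq:regular}
\sum_{u\le x}g(u)\sim\frac xn\Big(\frac{\log x}{L}\Big)^{\theta-1}\sum_{u<n}g(u)\qquad\text{uniformly for }n^\delta\le x\le n.
\end{equation}
The primes with $\min(p,n-p)\le n^{1-\delta}$ have total weight $O(n^{1-\delta+o(1)})$. Hence Theorem~\ref{thm:comp} shows that $\log X/L\to1$ in probability, and that
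\[
\EE\,\Psi(X)=\sum_{u<n}g(u)\Psi(u)\Big/\sum_{u<n}g(u)+o(1)
\]
for every stable $\Psi$ which is $O(1)$ on $[1,n)$.

Let $\psi$ be continuous with compact support in $T_r=\{t\in\RR^r:t_i>0,\ \sum t_i<1\}$. Let $\Psi(u)$ be the sum of $\psi(\log p_1/L,\dots,\log p_r/L)$ over all $r$-tuples of distinct primes dividing $u$. Only primes exceeding some $n^\delta$ occur, so $\Psi$ is stable and $O(1)$ on $[1,n)$. Write $u=p_1\cdots p_rh$. The terms in which some $p_i$ divides $hn$ are negligible, and in the others $g(u)=(\theta^r+o(1))g(h)$. By \eqref{eq:regular} and Mertens' theorem,
\begin{equation}\label{eq:corr}
\EE\,\Psi(X)\to\theta^r\int_{T_r}\psi(t)(1-t_1-\dots-t_r)^{\theta-1}\frac{dt}{t_1\cdots t_r}.
\end{equation}
The limit is unchanged if we normalise by $\log X$ instead of $L$ and count prime factors with multiplicity, since $X$ has a repeated prime factor above $n^\delta$ with probability $o(1)$.

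Now draw the entries of $V(X)$ without replacement, with probabilities proportional to their sizes, and call them $S_1,S_2,\dots$. Apply \eqref{eq:corr} to the function $\psi(t)\prod_{i\le r}t_i/(1-t_1-\dots-t_{i-1})$. We find that the law of $(S_1,\dots,S_r)$ converges vaguely on $T_r$ to the density
\[
\theta^r(1-t_1-\dots-t_r)^{\theta-1}\prod_{i\le r}(1-t_1-\dots-t_{i-1})^{-1}.
\]
This is the density of the first $r$ pieces in the stick-breaking process with $\mathrm{Beta}(1,\theta)$ proportions. It has mass $1$, so the convergence holds in distribution. The decreasing rearrangement of the pieces has law $\mathrm{PD}(\theta)$, and rearrangement is continuous on the nonnegative sequences of sum $1$ \cite[\S4]{Bill}. The corollary follows.

\section{Reduction}\label{sec:reduc}
Here we deduce Theorems~\ref{thm:local} and~\ref{thm:comp} from Proposition~\ref{prop:main}. Fix $0<\eta<1/4$. The \emph{cells} are the intervals $I_j=(w^{2^j},w^{2^{j+1}}]$, $j\ge0$, which are contained in $[1,\exp(L^{1/2-\eta})]$. There are $O(\xi)$ cells, each has $\sum_{p\in I_j}1/p\ll1$, and Mertens' theorem gives
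\begin{equation}\label{eq:outside}
\sum_{p\le n,\ p\text{ in no cell}}\frac1p\le\Big(\frac12+2\eta\Big)\xi.
\end{equation}
An integer $u$ \emph{occupies} a cell if it has a prime factor there. Let $\varpi(u)$ be the number of cells occupied by $u$. We need two lemmas, whose proofs are postponed to the end of the section.

\begin{lem}\label{lem:typical}
For every $A\ge1$ there is $K_0=K_0(A,\eta)$ such that, if $F$ is stable and $|F(u)|\le\tau(u)^A$ for $u<n$,
\[
\sum_{\substack{u<n,\ (u,n)=1\\ \varpi(u)\ge K_0}}F(u)\big(\Lambda(n-u)-\Sing(u)\big)\ll_{A,\eta} nL^{-A}.
\]
\end{lem}

\begin{lem}\label{lem:sieve}
If $f$ is multiplicative and $0\le f(p^i)\le C$ for all prime powers, then
\[
\sum_{u<n}f(u)\big(\Lambda(n-u)+\Sing(u)\big)\ll_C\frac{n^2}{\phi(n)L}\exp\Big(\sum_{p\le n}\frac{f(p)}p\Big).
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:comp}}
The sum over $p$ equals $\sum_{u<n,\,(u,n)=1}F(u)\Lambda(n-u)+O(n^{2/3})$. As $\theta^{\omega}\le\tau^A$, Lemma~\ref{lem:typical} handles the $u$ with $\varpi(u)\ge K_0$. For the other $u$ there are $O(\xi^{K_0})$ possible sets of occupied cells. For each set, apply Lemma~\ref{lem:sieve} with $f(p^i)=0$ if $p$ lies in an unoccupied cell and $f(p^i)=\theta$ otherwise. By \eqref{eq:outside} the total is $\ll nL^{-1+\theta(1/2+2\eta)+o(1)}$. It remains to take $\eta$ small.

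\subsection{Proof of Theorem~\ref{thm:local}}
Put
\[
\mathcal M=\frac{n^2}{\phi(n)L}\,\frac{\xi^{k-\nu}}{(k-\nu)!},
\]
and note that $\mathcal M\ge nL^{-O_A(1)}$. We first show that
\begin{equation}\label{eq:modelk}
\sum_{u<n,\ \omega(u)=k}\Sing(u)=\mathcal M\Big(\Hn\Big(\frac{k-\nu}\xi\Big)+O\Big(\frac k{\xi^2}\Big)\Big).
\end{equation}
We extract the coefficient of $z^k$ in \eqref{eq:model} with $x=n$. By Cauchy's inequality on $|z|=k/\xi$ and Stirling's formula, the error term contributes $\ll\mathcal ML^{-1+o(1)}$. The main term contributes $n^2/(\phi(n)L)$ times the coefficient of $z^j$ in $\Hn(z)e^{\xi z}$, where $j=k-\nu$. If $j=0$ this coefficient is $\Hn(0)$. Otherwise put $r=j/\xi$ and write $\Hn(z)=\Hn(r)+\Hn'(r)(z-r)+O(|z-r|^2)$ on $|z|=r$. The constant term gives $\Hn(r)\xi^j/j!$, the linear term gives $0$, and the remainder gives
\[
\ll r^{2-j}\int_{-\pi}^{\pi}t^2e^{j\cos t}\,dt\ll\frac{\xi^j}{j!}\cdot\frac j{\xi^2}.
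\]
This proves \eqref{eq:modelk}.

Apply Lemma~\ref{lem:typical} to $F=\mathbf 1_{\omega=k}$, with an exponent so large that the error is $O(\mathcal M/L)$. We must bound the sum of $\Lambda(n-u)+\Sing(u)$ over the $u<n$ with $\omega(u)=k$ and $\varpi(u)<K_0$. If $u$ has no prime factor above $n^{1/(4k)}$, then it is a square times an integer at most $n^{1/4}$. There are at most $n^{3/4}$ such $u$, and we discard them. If $n$ is odd we may also discard the odd $u$, for then $\Sing(u)=0$, and $\Lambda(n-u)=0$ unless $n-u$ is a power of $2$.

Fix the set of occupied cells, of size $j<K_0$, and now put $r=2k/\xi$. Define a multiplicative $f$ as follows. Let $f(p^i)=1+r$ if $p=2$, if $p>n^{1/(4k)}$, or if $p$ lies in an occupied cell. Let $f(p^i)=0$ if $p$ lies in an unoccupied cell, and $f(p^i)=r$ otherwise. Each remaining $u$ has at least $j+\nu$ prime factors of the first kind, so $f(u)\ge r^{k-j-\nu}$. By \eqref{eq:outside},
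\[
\sum_{p\le n}f(p)/p\le(1+4\eta)k+\log k+O(1).
\]
Lemma~\ref{lem:sieve} and Stirling's formula now bound the sum in question by
\[
\ll\frac{n^2}{\phi(n)L}\sum_{j<K_0}\xi^jr^{j+\nu-k}\,k\,e^{(1+4\eta)k}\ll\mathcal M\,k^{K_0+4}\Big(\frac{e^{4\eta}}2\Big)^k\ll\frac{\mathcal M}{(2-\varepsilon)^k},
\]
provided $\eta$ is small in terms of $\varepsilon$. So \eqref{eq:modelk} holds with $\Lambda(n-u)\mathbf 1_{(u,n)=1}$ in place of $\Sing(u)$, with this additional error. For large $C=C(A)$, the proper prime powers, the primes dividing $n$ and the primes below $nL^{-C}$ number $O(\mathcal M/L^2)$. For all other primes $\log p=L+O(\log L)$. Dividing by $L$ gives the theorem.

\subsection{Proof of Lemma~\ref{lem:typical}}\label{sec:typical}
Take $K=K(A+3,\eta)$ from Proposition~\ref{prop:main} and put $K_0=K+10$. Sort the integers $u$ by the indices $j_1<\dots<j_{K+10}$ of their first $K+10$ occupied cells. There are $O(\xi^{K_0})=O(L)$ such patterns. Fix one, and call the cells with indices $j_1,\dots,j_K$ and $j_{K+10}$ \emph{marked}. Let $\cA^*$ be the set of products of one prime $p\nmid n$ from each marked cell. Call $h$ \emph{suitable} if $(h,n)=1$ and, among the unmarked cells of index below $j_{K+10}$, it occupies exactly those with indices $j_{K+1},\dots,j_{K+9}$.

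By stability, $F(ah)$ has the same value for all $a\in\cA^*$ coprime to $h$. If $h$ is suitable and there is such an $a$ with $ah<n$, put
\[
\delta_h=F(ah)\prod_{I_j\text{ marked}}\big(1+\#\{p\in I_j:p\mid h\}\big)^{-1}.
\]
Otherwise put $\delta_h=0$. Then $\delta_h\ll\tau(h)^A$. Suppose that $u<n$ is coprime to $n$ and is not divisible by the square of a prime greater than $w$. Then $\sum_{ah=u,\,a\in\cA^*}\delta_h$ equals $F(u)$ if $u$ has the given pattern, and vanishes otherwise. There are $O(n/w)$ integers $u<n$ divisible by such a square, and for them both quantities are $\ll\tau(u)^{A+1}$. By Cauchy--Schwarz they contribute $\ll nL^{O(1)}w^{-1/2}$.

Write $a=pb$ with $p\in I_{j_{K+10}}$. Then $b\le w^{2^{j_K+2}}$, while $I_{j_{K+10}}$ lies above $w^{2^{j_K+10}}$, the $256$th power of this bound. Splitting $p$ and $b$ dyadically therefore divides $\cA^*$ into $O(L^2)$ sets, each a $(K,\eta)$-family. By Proposition~\ref{prop:main} each contributes $O(nL^{-A-3})$, and the lemma follows.

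\subsection{Proof of Lemma~\ref{lem:sieve}}
We use the following case of a theorem of Pollack \cite[Thm.~1.1]{Pollack}. Let $f$ be as in the lemma, and let $\mathcal T$ be a set of primes up to $n$. If $\mathcal S$ is obtained from $[1,n]$ by deleting one nonzero residue class modulo each $p\in\mathcal T$, then
\[
\sum_{u\in\mathcal S}f(u)\ll_C\frac nL\exp\Big(\sum_{p\le n}\frac{f(p)}p-\sum_{p\in\mathcal T}\frac1p\Big).
\]
For the sum with $\Lambda(n-u)$, delete the class of $n$ modulo each $p\le\sqrt n$ with $p\nmid n$, and use $\Lambda\le L$. The deleted $u$ contribute $O(n^{2/3})$. For the other sum, use $\Sing(u)\le(n/\phi(n))(u/\phi(u))$ and apply the bound to $f(u)u/\phi(u)$ with $\mathcal T$ empty.

\subsection{Proof of \eqref{eq:model}}\label{sec:model}
We have $\sum_uz^{\omega(u)}\Sing(u)u^{-s}=\zeta(s)^z\sum_mb_z(m)m^{-s}$, where
\[
\sum_m\frac{b_z(m)}{m^s}=\prod_{p\mid n}\frac p{p-1}(1-p^{-s})^z\prod_{p\nmid n}(1-p^{-s})^z\Big(1-\frac1{(p-1)^2}+\frac p{p-1}\cdot\frac z{p^s-1}\Big).
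\]
Let $\sigma=1-1/\log L$. The Euler factor of $\sum|b_z(m)|m^{-\sigma}$ is $1+O(p^{-3/2})$ if $p\nmid n$ and $1+O(p^{-\sigma})$ if $p\mid n$. Separating $p\le L$ from $p>L$ gives $\sum_{p\mid n}p^{-\sigma}\ll\log\log L$. It follows that
\[
\sum_m|b_z(m)|(\log3m)^{2A+1}/m\ll(\log L)^{O_A(1)}.
\]
Selberg's theorem \cite[Thm.~7.18]{MV} says that when this sum is at most $1$, the coefficients of $\zeta(s)^z\sum b_z(m)m^{-s}$ up to $x$ add up to $\Gamma(z)^{-1}x(\log x)^{z-1}\sum b_z(m)/m+O_A(x(\log x)^{\Re z-2})$. Rescaling gives \eqref{eq:model}, since $\Gamma(z)^{-1}\sum b_z(m)/m=z^\nu\Hn(z)(\phi(n)/n)^{z-1}$.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}
We may assume that $\cA$ is nonempty, so that $P\ge w^{250}$. Every fixed power of $L$ is $w^{o(1)}$. Put
\[
Y=PB,\qquad U=n^{1/10},
\]
so that $\cA\subseteq(Y,4Y]$. In this section exponents written $O(1)$ may depend on $A$, but not on $K$.

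We record the standard consequences of Theorem~A that we need. They are derived exactly as under the generalised Riemann hypothesis; see \cite[Ch.~13]{MV}. By the explicit formula, for any interval $I$ and any nonprincipal character $\chi$ of modulus at most $n^2$,
\begin{equation}\label{eq:primechar}
\sum_{p\in\cP\cap I}\chi(p)\ll P^{9/10}L^2.
\end{equation}
Also $1/L(s,\chi)\ll_\varepsilon(d(|s|+2))^\varepsilon$ for $\Re s\ge0.88$ and any $\chi$ modulo $d$. By Perron's formula, after factoring out $(j,d)$,
\begin{equation}\label{eq:mobius}
\sum_{\substack{f\le x,\ (f,k)=1\\ f\equiv j\bmod d}}\mu(f)\ll_\varepsilon x^{9/10}(dk)^\varepsilon\qquad\text{for all }j,d,k.
\end{equation}

Let $|\delta_h|\le\tau(h)^A\mathbf 1_{(h,n)=1}$ and put $\cF(u)=\sum_{ah=u,\,a\in\cA}\delta_h$. We must show that $\sum_{u<n}\cF(u)(\Lambda(n-u)-\Sing(u))\ll nL^{-A}$. Vaughan's identity reads
\[
\Lambda=\Lambda_{\le U}+\Lambda^\sharp+\Lambda_{>U}*\mu_{>U}*1,\qquad \Lambda^\sharp=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1.
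\]
The term $\Lambda_{\le U}$ and the proper prime powers in $\Lambda_{>U}$ contribute $O(n^{0.96})$. After a dyadic subdivision, what is left of the last term consists of $O(L^2)$ functions $G=\alpha*\beta$ of the following form:
\begin{equation}\label{eq:ab}
\begin{gathered}
\alpha\text{ is supported on }(M,2M],\quad\beta\text{ is supported on }(N,2N],\quad U\le M\le N,\quad MN\le n,\\
\text{and in these ranges they equal, in some order, }\ \mathbf 1_{(\cdot,n)=1}\mathbf 1_{\mathrm{prime}}\log\ \text{ and }\ \mathbf 1_{(\cdot,n)=1}(\mu_{>U}*1).
\end{gathered}
\end{equation}
We set $G(v)=0$ for $v\le0$.

\begin{lem}\label{lem:I}
We have $\sum_{u<n}\cF(u)\big(\Lambda^\sharp(n-u)-\Sing(u)\big)\ll nL^{O(1)}P^{-1/20}$.
\end{lem}

\begin{proposition}\label{prop:II}
For every $(K,\eta)$-family $\cA$ and every $G=\alpha*\beta$ as in \eqref{eq:ab},
\[
\Sigma:=\sum_{h\in\ZZ}\Big(\sum_{a\in\cA}G(n-ah)\Big)^2\ll_{K,\eta}nYL^{9-\eta K/4}.
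\]
\end{proposition}

By Cauchy--Schwarz, $|\sum_u\cF(u)G(n-u)|^2\ll(n/Y)L^{O(1)}\Sigma$. So these two results give Proposition~\ref{prop:main} once $K$ is large enough.

\subsection{Proof of Lemma~\ref{lem:I}}
We claim that
\begin{equation}\label{eq:BV}
\sum_{\substack{d\le U^2\\(d,n)=1}}\max_{x\le n}\bigg|\sum_{\substack{u\le x\\u\equiv n\bmod d}}\cF(u)-\frac1{\phi(d)}\sum_{\substack{u\le x\\(u,d)=1}}\cF(u)\bigg|\ll nL^{O(1)}P^{-1/20}.
\end{equation}
Write $\cF=\mathbf 1_\cP*\delta'$, where $\delta'=\mathbf 1_\cB*\delta$ is bounded by $\tau^{A+1}$. Passing to primitive characters, we bound the left-hand side by
\[
\sum_{k\le U^2}\frac1{\phi(k)}\sum_{1<f\le U^2}\frac1{\phi(f)}\sideset{}{^*}\sum_{\chi\bmod f}\max_{x\le n}\bigg|\sum_{\substack{pg\le x,\ p\in\cP\\(pg,k)=1}}\delta'_g\chi(pg)\bigg|.
\]
By \eqref{eq:primechar} the innermost sum is $\ll nP^{-1/10}L^{O(1)}$, which suffices for $f\le P^{1/20}$. Let $P^{1/20}\le T\le U^2$. The maximal bilinear form of the large sieve \cite[Ch.~28]{Dav} bounds the contribution of $T<f\le2T$ by
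\[
\ll T^{-1}(P+T^2)^{1/2}(n/P+T^2)^{1/2}n^{1/2}L^{O(1)}\ll nL^{O(1)}P^{-1/20}.
\]
This proves \eqref{eq:BV}. By partial summation we may therefore replace $\Lambda^\sharp(n-u)$ with
\[
\Theta(u)=\sum_{\substack{d\le U\\(d,un)=1}}\frac{\mu(d)}{\phi(d)}\log\frac{n-u}d-\sum_{\substack{d,f\le U\\(df,un)=1}}\frac{\mu(d)\Lambda(f)}{\phi(df)}.
\]
For $(u,n)=1$ and $(f,un)=1$ we have
\[
\sum_{(d,un)=1}\frac{\mu(d)\phi(f)}{\phi(df)d^s}=\frac1{\zeta(1+s)}\prod_{p\mid un}\frac1{1-p^{-1-s}}\prod_{p\nmid unf}\frac{1-p^{-s}/(p-1)}{1-p^{-1-s}}.
\]
The two products are holomorphic and $\ll n^{o(1)}$ in $\Re s\ge-1/8$. At $s=0$ and $f=1$ they multiply to $\Sing(u)$. Perron's formula and the bound for $1/\zeta$ give
\[
\sum_{\substack{d\le U\\(d,un)=1}}\frac{\mu(d)}{\phi(df)}\ll\frac{n^{o(1)}}{\phi(f)U^{1/10}},\qquad-\sum_{\substack{d\le U\\(d,un)=1}}\frac{\mu(d)\log d}{\phi(d)}=\Sing(u)+O\Big(\frac{n^{o(1)}}{U^{1/10}}\Big).
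\]
So $\Theta(u)=\Sing(u)+O(n^{-1/200})$, which completes the proof.

\section{Proof of Proposition~\ref{prop:II}}\label{sec:II}
From now on implied constants may depend on $K$ and $\eta$, but exponents written $O(1)$ are absolute. We write $e(x)=e^{2\pi ix}$. The symbol $\|\cdot\|$ denotes the distance to $\ZZ$ for a real number and the operator norm for a matrix. Put
\[
J=\lfloor L^{\eta/2}\rfloor,\qquad\Delta=\binom{J+K}K\asymp L^{\eta K/2},\qquad Q=P^{1/100},\qquad Z=P^{J+2},
\]
and note that
\begin{equation}\label{eq:Z}
\log Z\ll L^{1/2-\eta/2}.
\end{equation}
The plan is to take one copy of $\Sigma$ for each element of an auxiliary set $\cD$, and to view the total as a single bilinear form. Each variable of this form is shared by up to $\Delta$ copies, whereas its norm on the minor arcs will be only about $\Delta^{1/2}$.

We begin by choosing $\cD$. Let $\mathcal Q$ be the set of primes in $(w,P]$ not dividing $n$, and let $\sigma=\sum_{q\in\mathcal Q}1/q$, so that $1\le\sigma\le\log L$. The sum of $1/D$ over the products $D$ of $J$ distinct primes from $\mathcal Q$ is $(1+O(J^2/w))\sigma^J/J!$. Hence there is $D_0$ such that the set $\cD$ of these products in $(D_0,2D_0]$ has
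\[
|\cD|\ge D_0\sigma^J/(L\,J!).
\]
Let $\cC=\{Db:D\in\cD,\ b\in\cB,\ (D,b)=1\}$. Comparing cardinalities with sums of reciprocals gives, for any prime $q$,
\begin{equation}\label{eq:pads}
\#\{D\in\cD:q\mid D\}\le\frac{2D_0\sigma^{J-1}}{w(J-1)!}\ll\frac{L^2|\cD|}w,\qquad|\cC|\le\frac{4D_0B\sigma^{J+K}}{(J+K)!}\ll\frac{L^2B|\cD|}\Delta.
\end{equation}
Call $c,c'\in\cC$ \emph{neighbours} if $c=Db$ and $c'=Db'$, where $D\in\cD$ and $b,b'\in\cB$ are pairwise coprime. In this case $D=(c,c')$. Each $c$ has at most $\Delta$ divisors in $\cD$, and so at most $2\Delta B$ neighbours. Let
\[
\cK(c)=\{jD:1\le j\le Q,\ D\in\cD,\ D\mid c\}\cup\{c'-c'':c'\ne c''\text{ neighbours of }c\}.
\]
This is a set of at most $Q^2$ nonzero integers of absolute value at most $Z$. A real number $\rho$ is \emph{$c$-generic} if $\|k\rho\|>P^{-1/2}$ for all $k\in\cK(c)$.

A \emph{configuration} consists of $D\in\cD$, elements $a=pb$ and $a'=p'b'$ of $\cA$, integers $m,m'$ in the support of $\alpha$, and integers $l,l'$ in the support of $\beta$, such that
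\begin{equation}\label{eq:config}
D,b,b'\text{ are pairwise coprime},\qquad(l,Db)=(l',Db')=1,\qquad aml'\equiv a'm'l\bmod n.
\end{equation}
Its \emph{weight} is $\alpha_m\beta_l\alpha_{m'}\beta_{l'}$. We attach to it the integers
\[
c=Db,\qquad c'=Db',\qquad v=ml',\qquad v'=m'l,\qquad t=\frac{a(v-n)-a'(v'-n)}n.
\]
Its two \emph{ends} are $(c,p,m,l)$ and $(c',p',m',l')$. Exchanging them gives a configuration with $-t$ in place of $t$. An end $(c,p,m,l)$ is \emph{primitive} if $x=pcm$ is coprime to $l$. It is \emph{good} if it is primitive and
\begin{equation}\label{eq:rho}
\rho=-n\bar l/x
\end{equation}
is $c$-generic, where the bar denotes the inverse modulo $x$. A configuration is \emph{good} if $p\ne p'$ and both ends are good. For a function $\kappa$ on $\ZZ$, let $S(\kappa)$ be the weighted sum of $\kappa(t)$ over all configurations, and let $S^*(\kappa)$ be the same sum over the good ones.

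Let $\mathfrak M\subseteq\RR/\ZZ$ be the set of points within $Q/Y$ of a fraction with denominator at most $Q$, and let $\mathfrak m$ be its complement. Put
\[
\kappa_0(t)=\mathbf 1_{t=0},\qquad\kappa_1(t)=\int_{\mathfrak M}e(\gamma t)\,d\gamma.
\]
Both functions are real and even, and $|\kappa_1|\le2Q^3/Y$. Proposition~\ref{prop:II} follows at once from the next three lemmas.

\begin{lem}\label{lem:config}
We have $|\cD|\Sigma=S^*(\kappa_0)+O(|\cD|nYw^{-1/2})$.
\end{lem}
\begin{lem}\label{lem:major}
We have $S^*(\kappa_1)\ll|\cD|nYw^{-1/2}$.
\end{lem}
\begin{lem}\label{lem:minor}
We have $S^*(\kappa_0-\kappa_1)\ll|\cD|nYL^9\Delta^{-1/2}$.
\end{lem}

Before proving them we make three observations. First, $v,v'\le4n$, and the weight is $\ll L^2\tau(v)\tau(v')$. At most $\tau(v)\tau(v')$ configurations share the quintuple $(D,a,a',v,v')$.

Second,
\begin{equation}\label{eq:prim}
\text{if $p\ne p'$ and the end $(c,p,m,l)$ is not primitive, then $p\mid v'$.}
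\end{equation}
Indeed, either $p\mid l$ or $(m,l)>1$. In the latter case $(m,l)>U$, because one of $m,l$ is a prime greater than $U$. But $(m,l)$ is coprime to $n$, so it divides the integer $(av-a'v')/n$, whose absolute value is at most $16Y<U$. So $av=a'v'$, and $p\mid v'$.

Third, fix $x=pcm$, so that $U\le x\le2NZ$. Weil's bound for Kloosterman sums and completion give, for integers $0<|k|\le Z^3$ and $(g,x)=1$,
\begin{equation}\label{eq:kloos}
\sum_{\substack{N<l\le2N\\(l,x)=1}}e\Big(\frac{kg\bar l}x\Big)\ll|k|\Big(\frac Nx+x^{1/2+o(1)}\Big)\ll Nn^{-1/21}.
\end{equation}
We combine this with Fej\'er's majorant
\begin{equation}\label{eq:fejer}
\mathbf 1_{\|y\|\le1/(2H)}\ll\frac1H\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)e(jy).
\end{equation}
Taking $H=\lfloor P^{1/2}/2\rfloor$ and summing over $k\in\cK(c)$, we obtain for fixed $c,p,m$ that
\begin{equation}\label{eq:badends}
\#\{l:(c,p,m,l)\text{ is primitive but not good}\}\ll Q^2NP^{-1/2}=NP^{-0.48}.
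\end{equation}

\subsection{Proof of Lemma~\ref{lem:config}}
Expanding the square shows that $\Sigma$ is the sum of $\alpha_m\beta_l\alpha_{m'}\beta_{l'}$ over the solutions of
\begin{equation}\label{eq:system}
n-a'h=ml',\qquad n-ah=m'l.
\end{equation}
As $(a,n)=1$, Shiu's theorem \cite{Shiu} gives $\sum_{v\le4n,\,v\equiv n\bmod a}\tau(v)^6\ll nL^{O(1)}/Y$. So for fixed $a,a'$ the absolute values of these weights, and also their squares, have sum $\ll nL^{O(1)}/Y$. There are $O(Y^2/w)$ pairs with $(a,a')>1$, and we discard them.

If $(a,a')=1$, then \eqref{eq:system} has a solution $h$ exactly when $t=0$, and this forces $(a,v')=(a',v)=1$. By \eqref{eq:pads}, all but $O(L^3|\cD|/w)$ elements of $\cD$ are coprime to $bb'll'$. Therefore $|\cD|\Sigma$ is the total weight of the configurations with $t=0$ and $p\ne p'$, up to an error $O(|\cD|nYL^{O(1)}/w)$. By \eqref{eq:prim} their ends are primitive.

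It remains to remove those with an end that is not good, say $(c,p,m,l)$. Fix $D,a,a',m$, with $a'$ coprime to $x=Dam$. The equation $t=0$ gives $a'm'l\equiv-(a-a')n\bmod am$. So $l$ determines $m'$, and then $l'$. With $\rho$ as in \eqref{eq:rho}, the same congruence gives $D(a-a')\overline{a'}\rho\equiv m'/(am)\bmod1$. Thus, for some $k\in\cK(c)$,
\[
\|k\rho\|\le P^{-1/2}\qquad\text{and}\qquad\|D(a-a')\overline{a'}\rho\|\le2/Y.
\]
Apply \eqref{eq:fejer} to both conditions, with $H=\lfloor P^{1/2}/2\rfloor$ and $H'=\lfloor Y/4\rfloor$. Modulo $x$, the frequencies are
\[
\overline{a'}\big(jka'+j'D(a-a')\big),\qquad|j|<H,\quad|j'|<H'.
\]
Since $a'$ is coprime to $D(a-a')$ and $|j'|<a'$, the bracket vanishes only for $j=j'=0$. By \eqref{eq:kloos} the number of possible $l$ is $\ll Q^2N/(HH')\ll NP^{-0.48}/Y$. So we remove $\ll|\cD|nYP^{-0.48}$ configurations. By Cauchy--Schwarz their total weight is $\ll|\cD|nYP^{-1/5}$.

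\subsection{Proof of Lemma~\ref{lem:major}}
We first compare $S^*(\kappa_1)$ with $S(\kappa_1)$, by counting the quintuples $(D,a,a',v,v')$ that come from configurations which are not good. Given $a$ and $a'$, each of $v,v'$ determines the other up to $4$ choices. So there are $\ll|\cD|Y^2n/P$ quintuples with $p=p'$, $p\mid v'$ or $p'\mid v$.

In all other cases, by \eqref{eq:prim}, some end is primitive but not good; say it is $(c,p,m,l)$. By \eqref{eq:badends} there are $\ll|\cD|YnP^{-0.48}$ choices for $(D,a,m,l)$. The determinant of the vectors $(am,l)$ and $(a'm',l')$ is one of $O(Y)$ multiples of $n$. Its value determines $(a'm',l')$, because $(am,l)$ is primitive and $l,l'\in(N,2N]$. Then there are at most $L^{K+1}$ choices for $a'$. In total there are $\ll|\cD|Y^2nP^{-0.47}$ quintuples. The sum of $(\tau(v)\tau(v'))^4$ over all quintuples is $\ll|\cD|Y^2nL^{O(1)}$, so Cauchy--Schwarz gives
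\[
S(\kappa_1)-S^*(\kappa_1)\ll\frac{Q^3}Y|\cD|Y^2nP^{-0.23}=|\cD|nYP^{-1/5}.
\]

To estimate $S(\kappa_1)$, fix $D,b,b'$ and a real representative of $\gamma\in\mathfrak M$. Let $G_1=\alpha*(\beta\mathbf 1_{(\cdot,Db')=1})$ and put
\[
T(y)=\sum_{p\in\cP}\ \sum_{u\in\ZZ:\ pu\equiv y\bmod n}G_1(n+u)\,e(\gamma bpu/n),\qquad y\in\ZZ/n\ZZ.
\]
Define $T'$ in the same way with $b$ and $b'$ exchanged. The weighted sum of $e(\gamma t)$ over the remaining variables is $\sum_{by\equiv b'y'}T(y)\overline{T'(y')}$, which is at most $\|T\|_2\|T'\|_2$ in absolute value. We shall show that
\begin{equation}\label{eq:T}
\|T\|_2\ll QP^{19/20}n^{1/2}L^{O(1)}.
\end{equation}
The same bound holds for $T'$, and the lemma follows because then
\[
S(\kappa_1)\ll|\cD|B^2\cdot\frac{Q^3}Y\cdot Q^2P^{19/10}nL^{O(1)}=|\cD|nYP^{-1/20}L^{O(1)}.
\]

Write $\gamma b=j/d+\vartheta$ with $d\le Q$ and $|\vartheta|\le2Q/P$. Divide $(P,2P]$ into $\lceil P^{1/20}\rceil$ equal intervals. On an interval $I$ with left endpoint $p_0$, replace $e(\vartheta pu/n)$ by $e(\vartheta p_0u/n)$. Since $|u|\le3n$, each phase changes by $O(QP^{-1/20})$. As $\|G_1\|_2\ll n^{1/2}L^{O(1)}$, the total change is within the bound \eqref{eq:T}. Define
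\[
g(s)=\sum_{u\equiv s\bmod dn}G_1(n+u)\,e(\vartheta p_0u/n),\qquad s\in\ZZ/dn\ZZ.
\]
The primes in $\cP$ are units modulo $dn$, and the contribution of $I$ to $T(y)$ is now
\[
\sum_{\substack{s\bmod dn\\ s\equiv y\bmod n}}e\Big(\frac{js}{dn}\Big)\sum_{p\in\cP\cap I}g(p^{-1}s).
\]
So \eqref{eq:T} follows if we show that the inner sum has $\ell^2$-norm $\ll P^{9/10}n^{1/2}L^{O(1)}$ as a function of $s$.

Decompose $g$ orthogonally under the action of the units modulo $dn$, as $g=\sum_\chi g_\chi$ with $g_\chi(p^{-1}s)=\chi(p)g_\chi(s)$. By \eqref{eq:primechar} the nonprincipal characters contribute $\ll P^{9/10}L^2\|g\|_2$, which is acceptable.

The principal component $g_{\chi_0}$ is obtained by averaging $g$ over the orbits $\{s:(s,dn)=k\}$. Since $g$ is supported on $(s,n)=1$, only divisors $k$ of $d$ matter, and these orbits have at least $\phi(n)$ elements. The sum of $g$ over such an orbit is a sum over the $u$ in certain classes modulo $d$. Now $G_1(v)$ is a sum of $\mu(f)\log q$ over factorisations $v=qif$ with $f>U$. For fixed $q$ and $i$, the variable $f$ runs over an interval, subject to being coprime to a fixed integer at most $n^2$. So \eqref{eq:mobius} gives, for any $x$ and any class $j'$,
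\[
\sum_{v\le x,\ v\equiv j'\bmod d}G_1(v)\ll n^{o(1)}\sum_{qi\le4n/U}\Big(\frac n{qi}\Big)^{9/10}\ll n^{0.99+o(1)}.
\]
Partial summation inserts the phase $e(\vartheta p_0u/n)$ at the cost of a factor $O(Q)$. Hence $\|g_{\chi_0}\|_2^2\ll n^{1.98+o(1)}/\phi(n)$, and the principal character contributes $\ll P\|g_{\chi_0}\|_2\ll n^{1/2}$. This proves \eqref{eq:T}.

\subsection{Proof of Lemma~\ref{lem:minor}}
For a uniformly random partition $\cP=\cP_1\sqcup\cP_2$, a pair $p\ne p'$ lies in $\cP_1\times\cP_2$ with probability $1/4$. It therefore suffices to fix a partition and to bound the contribution of $p\in\cP_1$, $p'\in\cP_2$.

We first describe the matrices that will appear. A \emph{box} is a set $\cR=\{\bz\in\ZZ^2:|z_1|\le Z_1,\ |z_2|\le Z_2\}$ with integers $1\le Z_1,Z_2\le Z$. Let $C_0$ be a large absolute constant. A pair $(\bz,c)\in\cR\times\cC$ is \emph{admissible} if there are $\bz^*\in\ZZ^2$ with $\det(\bz,\bz^*)=1$ and a $c$-generic $\rho$ such that
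\begin{equation}\label{eq:adm}
|s|\le C_0D_0Y\quad\text{and}\quad|j+s\rho|\le C_0\qquad\text{whenever }j\bz+s\bz^*\in\cR.
\end{equation}
For $\bu\in\ZZ^2$ and squarefree $k$, write $\bz\perp_k\bu$ if $k\mid\bu\cdot\bz$ and $\gcd(u_1,u_2,k)=1$.

Define a matrix $\bM(\bu)$ as follows. Its rows are the triples $(\bz,c,p)$ with $(\bz,c)$ admissible and $p\in\cP_1$. Its columns are the triples $(\bz',c',p')$ with $(\bz',c')$ admissible and $p'\in\cP_2$. The entry is
\begin{equation}\label{eq:entry}
(\kappa_0-\kappa_1)\Big(\frac{\det(\bz,\bz')-pc+p'c'}{D}\Big),\qquad D=(c,c'),
\end{equation}
if $c,c'$ are neighbours, $\bz\perp_{pc}\bu$ and $\bz'\perp_{p'c'}\bu$. Otherwise it is $0$. The argument in \eqref{eq:entry} is an integer, since $\bz$ and $\bz'$ lie on a common line modulo each prime factor of $D$. As $pc\le Z$, there are at most $Z^4$ rows and columns. All entries lie in $[-1,1]$.

\begin{proposition}\label{prop:matrix}
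Fix a box and a partition of $\cP$, and let $H\ge U$. The proportion of $\bu\in\ZZ^2\cap[-H,H]^2$ with $\|\bM(\bu)\|>L^2\Delta^{1/2}$ is at most $e^{-\sqrt L}$.
\end{proposition}

We assume this for now. To a good end $(c,p,m,l)$ attach the vector $\bx=(x,l)$, where $x=pcm$. It lies in exactly one of the lattices
\[
\cL_\lambda=\{(x,y)\in\ZZ^2:x\equiv\lambda y\bmod n\},\qquad\lambda\in(\ZZ/n\ZZ)^\times.
\]
By \eqref{eq:config}, two good ends with $p\in\cP_1$ and $p'\in\cP_2$ form a configuration exactly when $c,c'$ are neighbours and $\bx,\bx'$ lie in the same $\cL_\lambda$. In that case
\begin{equation}\label{eq:dett}
\det(\bx,\bx')/n=Dt+pc-p'c'.
\end{equation}
So our sum is $\sum_\lambda\langle f_\lambda,\bM_\lambda f'_\lambda\rangle$. Here $f_\lambda$ and $f'_\lambda$ list the numbers $\alpha_m\beta_l$ over the good ends in $\cL_\lambda$ with prime in $\cP_1$ and in $\cP_2$ respectively, and $\bM_\lambda$ has the entry $(\kappa_0-\kappa_1)(t)$ at each configuration and zeros elsewhere.

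Consider a lattice $\cL_\lambda$ containing a good end. We show that $\bM_\lambda$ is a submatrix of some $\bM(\bu)$. Use the norm
\[
|(x,y)|=\max\Big(\frac{|x|}{16D_0YM},\frac{M|y|}{2n}\Big).
\]
The vector of an end has norm at most $1$ and first coordinate greater than $D_0YM$. For any two vectors, $|\det(\bx_1,\bx_2)|\le64D_0Yn|\bx_1||\bx_2|$. By Minkowski's second theorem, $\cL_\lambda$ has a basis with
\[
\det(\be_1,\be_2)=n,\qquad|\be_1|\le|\be_2|,\qquad|\be_1||\be_2|\asymp1/(D_0Y).
\]
The vector $\bx$ of a good end is primitive, so either $\be_1=\pm\bx$ or $|\det(\be_1,\bx)|\ge n$. In both cases $|\be_1|\gg1/(D_0Y)$, and hence $|\be_2|\ll1$. Take the box with $Z_1=\lceil64D_0Y|\be_2|\rceil$ and $Z_2=\lceil64D_0Y|\be_1|\rceil$. By Cramer's rule it contains the coordinate vector $\bz$ of each end $\bx=z_1\be_1+z_2\be_2$. Conversely, each point of the box corresponds to a vector of norm $O(1)$. All these constants are absolute.

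For a good end, choose $\bz^*$ with $\det(\bz,\bz^*)=1$, and let $(x^*,y^*)$ be the corresponding vector of $\cL_\lambda$. Then $xy^*-lx^*=n$, so $\rho=x^*/x$ agrees with \eqref{eq:rho} modulo $1$ and is $c$-generic. The vector with coordinates $j\bz+s\bz^*$ has first entry $x(j+s\rho)$, and its determinant with $\bx$ is $sn$. This gives \eqref{eq:adm}, so $(\bz,c)$ is admissible. Let $\bu$ consist of the first entries of $\be_1$ and $\be_2$. They are coprime, because $\cL_\lambda$ contains a vector with first entry $1$. Also $\bu\cdot\bz=pcm$, so $\bz\perp_{pc}\bu$. By \eqref{eq:dett}, $\bM_\lambda$ is indeed a submatrix of $\bM(\bu)$.

Call $\lambda$ exceptional if $\|\bM_\lambda\|>L^2\Delta^{1/2}$. We have $\bu\in[-ZM,ZM]^2$. The second entries $v_1,v_2$ of $\be_1,\be_2$ are $O(n/M)$ and satisfy $u_1v_2-u_2v_1=n$. This forces $\max|u_i|\gg M$, and it determines $(v_1,v_2)$ up to integer multiples of $\bu$. As $M^2\le n$, each $\bu$ comes from $O(n/M^2)$ values of $\lambda$. There are at most $Z^2$ boxes, so by Proposition~\ref{prop:matrix} there are $O(nZ^4e^{-\sqrt L})$ exceptional $\lambda$.

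For these we use the trivial bound $\|\bM_\lambda\|\le Z^4$. The sum of $(\alpha_m\beta_l)^4$ over all ends is $\ll ZnL^{O(1)}$, so by Cauchy--Schwarz they contribute $\ll nZ^{9}e^{-\sqrt L/2}$. This is $O(n)$ by \eqref{eq:Z}. By \eqref{eq:pads}, the other $\lambda$ contribute
\[
\ll L^2\Delta^{1/2}\,|\cC|P\sum_m\alpha_m^2\sum_l\beta_l^2\ll L^2\Delta^{1/2}\cdot\frac{L^2Y|\cD|}\Delta\cdot nL^5,
\]
as required.

\section{Proof of Proposition~\ref{prop:matrix}}\label{sec:matrix}
We first take $\bu$ uniformly at random modulo the product of all primes up to $2P$. Condition on its residues modulo the primes up to $P$. Let $W$ be defined like $\bM(\bu)$, but with the weaker conditions $\bz\perp_c\bu$ and $\bz'\perp_{c'}\bu$. After the conditioning, $W$ is a fixed matrix. For $p\in\cP$ and a line $\ell$ through the origin in $\mathbb F_p^2$, let $\Pi_{p,\ell}$ be the coordinate projection onto the indices $(\bz,c,p)$ with this $p$ and with $\bz\bmod p\in\ell$.

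\begin{lem}\label{lem:norms}
For every outcome of the conditioning, all $p\in\cP_1$ and $p'\in\cP_2$, and all lines $\ell$ and $\ell'$,
\[
\|W\|\ll P,\qquad\|\Pi_{p,\ell}W\|^2+\|W\Pi_{p',\ell'}\|^2\ll\Delta P,\qquad\|\Pi_{p,\ell}W\Pi_{p',\ell'}\|\ll1.
\]
\end{lem}

We prove the lemma below. Put $\Pi_p=\Pi_{p,\ell}$ where $\ell$ is the line orthogonal to $\bu$ modulo $p$, and put $\Pi_p=0$ if $\bu\equiv0\bmod p$. These projections are independent. With $\Pi=\sum_{p\in\cP_1}\Pi_p$ and $\Pi'=\sum_{p\in\cP_2}\Pi_p$ we have $\bM(\bu)=\Pi W\Pi'$. Admissible vectors are primitive, so the diagonal entries of $\EE\Pi$ and $\EE\Pi'$ are at most $1/P$.

We use the matrix Chernoff inequality \cite[Thm.~1.1]{Tropp} in the following form. If $A_i$ are independent positive semidefinite $d\times d$ matrices with $\|A_i\|\le r$, and $y\ge8\|\sum\EE A_i\|$, then $\PP(\|\sum A_i\|>y)\le de^{-y/r}$. Let $T$ be a fixed matrix of the same shape as $W$, and take $A_p=T^{\mathsf T}\Pi_pT$. With probability at least $1-Z^4/n$ we obtain
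\begin{equation}\label{eq:chernoff}
\|\Pi T\|^2\le\frac8P\|T\|^2+L\max_{p,\ell}\|\Pi_{p,\ell}T\|^2.
\end{equation}
Apply the corresponding bound for $\|T\Pi'\|$ to $T=W$, and to each of the $O(P^2)$ matrices $T=\Pi_{p,\ell}W$. By Lemma~\ref{lem:norms},
\[
\|W\Pi'\|^2\ll L\Delta P,\qquad\max_{p,\ell}\|\Pi_{p,\ell}W\Pi'\|^2\ll\Delta+L.
\]
Now fix $\Pi'$ and apply \eqref{eq:chernoff} to $T=W\Pi'$. We conclude that $\|\bM(\bu)\|^2\ll L^2\Delta$ outside an event of probability $O(Z^5/n)\le n^{-1/2}$.

To pass to $[-H,H]^2$, let $R=\lceil\sqrt L\rceil$. By \eqref{eq:Z} we have $Z^R=n^{o(1)}$. Since $\|\bM(\bu)\|\le Z^4$ always,
\[
\EE\operatorname{tr}\big(\bM(\bu)\bM(\bu)^{\mathsf T}\big)^R\le Z^4\big(O(L^2\Delta)^R+n^{-1/2}Z^{8R}\big)\le Z^4(L^3\Delta)^R.
\]
The trace is a sum of at most $Z^{8R}$ products of $2R$ entries. Each product is bounded by $1$. It depends only on $\bu$ modulo the least common multiple of the $2R$ numbers $pc$ involved, which is at most $Z^{2R}$. So the average of the trace over $[-H,H]^2$ differs from the expectation above by $O(Z^{10R}/H)=o(1)$. The trace is at least $\|\bM(\bu)\|^{2R}$. By Markov's inequality, the proportion of $\bu\in[-H,H]^2$ with $\|\bM(\bu)\|^2>L^4\Delta$ is at most $2Z^4L^{-R}\le e^{-\sqrt L}$, as claimed.

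\subsection{Proof of Lemma~\ref{lem:norms}}
We delete the rows and columns for which $\bz\perp_c\bu$ fails, as they vanish. Let $D\in\cD$ divide $c$ for some remaining index $(\bz,c,p)$, with $\bz^*$ and $\rho$ as in \eqref{eq:adm}. The lattice $\cL(D)=\{\mathbf y\in\ZZ^2:D\mid\bu\cdot\mathbf y\}$ has index $D$ and basis $\bz,D\bz^*$. Give the point $j\bz+sD\bz^*$ the norm $\max(|s|/Y,|j+sD\rho|)$. The points of $\cL(D)\cap\cR$ then have norm at most $C_0$. A nonzero point of norm less than $Q/Y$ would have $0<|s|<Q$ and $\|sD\rho\|<P^{-1/2}$, which is impossible as $\rho$ is $c$-generic. So both successive minima are at least $Q/Y$, and their product is $\asymp1/Y$. In a reduced basis of $\cL(D)$, therefore,
\begin{equation}\label{eq:rect}
\cL(D)\cap\cR\subseteq\{|y_1|\le Y_1,\ |y_2|\le Y_2\},\qquad Y_1Y_2\asymp Y,\quad1\le Y_i\ll Y/Q,
\end{equation}
and we may orient the basis so that $\det(\bz,\bz')/D=y_1y_2'-y_2y_1'$.

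\emph{The first bound.} Consider the block of $W$ belonging to neighbours $c=Db$ and $c'=Db'$. Its entries are
\[
\int_{\mathfrak m}e\big(\gamma(y_1y_2'-y_2y_1')\big)\,e(-\gamma pb)\,e(\gamma p'b')\,d\gamma.
\]
By Cauchy--Schwarz in $\gamma$ and Parseval's identity in $p$ and $p'$, its norm is at most the supremum over $\gamma\in\mathfrak m$ of the norm of the matrix $e(\gamma(y_1y_2'-y_2y_1'))$ on the rectangle \eqref{eq:rect}. That matrix is the tensor product of $E_\gamma=(e(\gamma y_1y_2))_{|y_1|\le Y_1,\,|y_2|\le Y_2}$ with its adjoint. By Dirichlet's theorem, each $\gamma\in\mathfrak m$ lies within $1/d^2$ of a reduced fraction with denominator $Q<d\le Y/Q$. Hence
\[
\|E_\gamma\|^2\ll\sum_{|y|\le2Y_2}\min\big(Y_1,\|\gamma y\|^{-1}\big)\ll\Big(\frac{Y_2}d+1\Big)(Y_1+dL)\ll\frac{YL}Q.
\]
Each $c$ has at most $2\Delta B$ neighbours, so $\|W\|\ll\Delta LB^2P/Q\ll P$.

\emph{The other bounds.} Write $W=W_0-W_1$ according to $\kappa_0$ and $\kappa_1$. We claim that the absolute values in any row have the following sums.
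\begin{equation}\label{eq:rows}
\begin{array}{c|c|c}
&\text{all columns}&\text{columns selected by }\Pi_{p',\ell'}\\ \hline
W_0&O(\Delta P)&O(1)\\
W_1&O(PQ^4)&O(Q^4/P)
\end{array}
\end{equation}
By symmetry the same then holds with rows and columns exchanged. The square of the norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. As $Q^8\le P$, the lemma follows from \eqref{eq:rows}.

Fix a row $(\bz,c,p)$, with $\bz^*$ and $\rho$ as in \eqref{eq:adm}. The entries of $W_1$ are $O(Q^3/Y)$. There are $O(\Delta B)$ choices for $c'$, $O(P)$ choices for $p'$, and by \eqref{eq:rect} $O(Y)$ choices for $\bz'$. If $p'$ and $\ell'$ are prescribed, then $\bz'$ is a primitive point of a sublattice of index $p'$ in $\cL(D)$. The rectangle \eqref{eq:rect} contains $O(1+Y/p')=O(B)$ such points. Since $\Delta B\le Q$, this proves both claims for $W_1$.

At a nonzero entry of $W_0$ we have
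\begin{equation}\label{eq:edge}
\bz'=j\bz+(pc-p'c')\bz^*,\qquad|j+(pc-p'c')\rho|\le C_0.
\end{equation}
So $c'$ and $p'$ determine $\bz'$ up to $O(1)$ choices. Take two such columns $(\bz_i',c_i',p_i')$, $i=1,2$. Suppose that $k$ is coprime to $pc$ and divides each of $p_1'c_1'$, $p_2'c_2'$ and $\det(\bz_1',\bz_2')$. Since $\det(\bz_1',\bz_2')\equiv(j_1-j_2)pc\bmod k$, we get $k\mid j_1-j_2$. Subtracting the two inequalities in \eqref{eq:edge} and dividing by $k$ gives
\begin{equation}\label{eq:sep}
\Big\|\frac{p_1'c_1'-p_2'c_2'}k\,\rho\Big\|\le\frac{2C_0}k.
\end{equation}

If both columns are selected by $\Pi_{p',\ell'}$, we may take $k=p'$. Then $\|(c_1'-c_2')\rho\|\le2C_0/P$, so $c_1'=c_2'$ because $\rho$ is $c$-generic. This proves the bound $O(1)$.

If instead $c_1'=c_2'=Db'$, we may take $k=b'$, and we obtain $\|(p_1'-p_2')D\rho\|\le2C_0/B$. By Dirichlet's theorem, $D\rho$ lies within $1/(dP)$ of a reduced fraction with denominator $d\le P$. Genericity forces $d>Q\ge B$. So the number of integers $|g|\le P$ with $\|gD\rho\|\le2C_0/B$ is
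\[
\ll(P/d+1)(d/B+1)\ll P/B.
\]
Thus each of the $O(\Delta B)$ neighbours $c'$ allows $O(P/B)$ primes $p'$. This gives the bound $O(\Delta P)$, and completes the proof of \eqref{eq:rows}.

\begin{rem}\label{rem:limit}
The exponent $R$ must be nearly as large as $\log Z$ in order to absorb the dimension of $\bM(\bu)$, while the Chinese remainder theorem requires $Z^R$ to be less than a power of $n$. This is why we need $\log P\le L^{1/2-\eta}$. Integers with few prime factors below $\exp(L^{1/2-\eta})$ are only bounded from above, and they account for the error terms $(2-\varepsilon)^{-k}$ in Theorem~\ref{thm:local} and $nL^{\theta/2-1+\varepsilon}$ in Theorem~\ref{thm:comp}.
\end{rem}

\end{document}
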